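\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{defin}[thm]{Definition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{exa}[thm]{Example}
\newcommand{\tr}{\triangleright}
\newcommand{\tl}{\triangleleft}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\M}{\mathcal M}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\LARGE\bf A Short Proof that Modules over a}
\medskip
\centerline{\LARGE\bf Lax Monoidal Functor Form an Abelian Category}
\vspace*{1cm}

{\small
\noindent{\bf Abstract:} In \cite{Y} Yetter proved that the left modules, right modules and bimodules over lax monoidal functors form abelian categories, provided the target is abelian and tensoring with the values of the functors is exact. We deduce this theorem, together with its cocomplete version, from one self-dual lemma whose proof is three equations. Only right exactness is needed, and no size restriction is imposed. We also show that the description of deformation cohomology by derived functors, given in \cite{Y} as an application, must be read in the sense of relative homological algebra, and we prove it in that form.}

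\section{Introduction}

In \cite{Y} Yetter introduced modules over a lax monoidal functor as coefficients for the deformation cohomology of \cite{CY}. His main theorem says that they form an abelian category. The proof treats the zero object, kernels, cokernels and biproducts in turn, and checks the coherence conditions by diagrams of exact sequences.

A second proof is available when the source categories are small, the target is cocomplete and tensoring is cocontinuous. One builds a monad by Day convolution \cite{Day}, identifies its algebras with the modules, and applies the theorem of Eilenberg and Moore \cite{EM} on right exact additive monads. Yetter's theorem makes none of these assumptions, and without them the coends defining the monad need not exist.

The proof given here needs neither the monad nor the separate constructions. It rests on the shape of the definition. Every action map, and each side of every axiom, runs from a right exact functor of the module to an exact one. For structures of this shape all finite limits are obtained at once, and finite colimits follow by duality. What the axioms actually say is never used. In particular, the proof has no diagram chase and makes no appeal to a coherence theorem.

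The ingredients are classical. The argument for limits is the one used for algebras over a monad \cite[VI.2]{CWM}, and the categories in Definition \ref{laws} are inserters and equifiers \cite[Ch.~2]{AR}. The closest results we know are those of Mozgovoy \cite{Moz}, for representations of a strict diagram of abelian categories and right exact functors, and of Mattis and Wei\ss\ \cite{MW}, for lax equalizers of exact functors. Our contribution is to put Yetter's definition directly into a self-dual form to which the classical argument applies. None of these results is assumed.

Section \ref{review} recalls the definition, and Section \ref{main} contains the whole proof. Section \ref{kan}, which the proof does not use, concerns the application to cohomology.

\section{Review of Modules over Monoidal Functors}\label{review}

As in \cite{Y}, categories are linear over a commutative ring $R$ and functors are linear in each variable. Functor categories with large source are formed in a larger universe. Composition is written from right to left.

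Let $\E$ be a monoidal category with structure maps $\alpha,\lambda,\rho$. Let $(F,\tilde F,F_0):\C\to\E$ and $(G,\tilde G,G_0):\D\to\E$ be lax monoidal functors, so that $\tilde F:F(A)\otimes F(A')\to F(A\otimes A')$ and $F_0:I\to F(I)$. Let $\M$ be a left $\C$-module, a right $\D$-module or a $\C,\D$-bimodule category. We write its actions as $\tr$ and $\tl$, its associators as $a_l,a_r,a_m$, and its unit maps as $\ell,r$.

\begin{defin}\label{modules}
A {\em left $F$-module over $\M$} is a functor $M:\M\to\E$ with maps $\mu_l:F(A)\otimes M(X)\to M(A\tr X)$ such that, for all objects and for all arrows $u$ of $\C$ and $v$ of $\M$,
\begin{align}
M(u\tr v)\circ\mu_l&=\mu_l\circ(F(u)\otimes M(v)),\label{l1}\\
M(a_l)\circ\mu_l\circ(\tilde F\otimes 1)&=\mu_l\circ(1\otimes\mu_l)\circ\alpha,\label{l2}\\
M(\ell)\circ\mu_l\circ(F_0\otimes 1)&=\lambda.\label{l3}
\end{align}
A {\em right $G$-module} has instead maps $\mu_r:M(X)\otimes G(B)\to M(X\tl B)$ such that, for all objects and for all arrows $v$ of $\M$ and $w$ of $\D$,
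\begin{align}
M(v\tl w)\circ\mu_r&=\mu_r\circ(M(v)\otimes G(w)),\label{r1}\\
M(a_r)\circ\mu_r\circ(\mu_r\otimes 1)&=\mu_r\circ(1\otimes\tilde G)\circ\alpha,\label{r2}\\
M(r)\circ\mu_r\circ(1\otimes G_0)&=\rho.\label{r3}
\end{align}
An {\em $F,G$-bimodule} has both structures and also satisfies
\begin{equation}
M(a_m)\circ\mu_r\circ(\mu_l\otimes 1)=\mu_l\circ(1\otimes\mu_r)\circ\alpha.\label{b}
\end{equation}
In each case a {\em module map} is a natural transformation commuting with the action maps.
\end{defin}

This is the definition of \cite{Y}, with the naturality of the actions listed among the axioms as (\ref{l1}) and (\ref{r1}).

\section{Abelian Categories of Modules}\label{main}

We first keep only the shape of Definition \ref{modules}.

\begin{defin}\label{laws}
Fix a family of pairs of functors $P,Q:\A\to\B$. A {\em premodule} is an object $M$ of $\A$ with an arrow $\mu_M:PM\to QM$ for each pair. A {\em map} of premodules is an arrow $f:M\to N$ of $\A$ with $Qf\circ\mu_M=\mu_N\circ Pf$ for each pair.

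A {\em law} consists of functors $S,T:\A\to\B$ and arrows $s_M,t_M:SM\to TM$, defined for every premodule $M$ and natural with respect to maps of premodules. Given a family of laws, the {\em modules} are the premodules with $s_M=t_M$ for each law. We call the functors $P,S$ {\em sources} and the functors $Q,T$ {\em targets}.
\end{defin}

\begin{lemma}\label{create}
If a diagram of modules has a limit in $\A$ which every target preserves, then this limit has a module structure making it the limit in the category of modules. The same holds for a colimit which every source preserves.
\end{lemma}

\noindent{\bf proof:} Let $p_j:L\to M_j$ be the limit cone. For each pair $P,Q$ the arrows $\mu_{M_j}\circ Pp_j$ form a cone, because the arrows of the diagram are module maps. Since $QL$ is the limit of the $QM_j$, there is a unique $\mu_L:PL\to QL$ with
\[ Qp_j\circ\mu_L=\mu_{M_j}\circ Pp_j. \]
Thus $L$ is a premodule and the $p_j$ are maps of premodules. For each law, naturality now gives
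\[ Tp_j\circ s_L=s_{M_j}\circ Sp_j=t_{M_j}\circ Sp_j=Tp_j\circ t_L. \]
The $Tp_j$ form a limit cone, so $s_L=t_L$, and $L$ is a module. Finally, a cone of module maps $f_j:N\to M_j$ factors through a unique arrow $f:N\to L$ of $\A$, and
\[ Qp_j\circ(Qf\circ\mu_N)=\mu_{M_j}\circ Pf_j=Qp_j\circ(\mu_L\circ Pf). \]
Cancelling the $Qp_j$ shows that $f$ is a module map.

Replacing $\A$ and $\B$ by their opposites interchanges sources and targets, and replaces the category of modules by its opposite. This gives the statement for colimits. $\Box$
\medskip

We can now prove Yetter's theorem and its cocomplete version \cite[\S7]{Y}, with right exactness in place of exactness.

\begin{thm}\label{abelian}
Suppose that the monoidal category $\E$ is abelian, and that every $F(A)\otimes-$ is right exact (resp.\ every $-\otimes G(B)$ is right exact, both). Then the left $F$-modules (resp.\ right $G$-modules, $F,G$-bimodules) over $\M$ form an abelian category, and the forgetful functor to $\E^{\M}$ is exact.

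If in addition $\E$ is cocomplete and these same functors are cocontinuous, the category of modules is cocomplete.
\end{thm}

\noindent{\bf proof:} Let $\B=\E$, and let $\A=\E^{\M}$, an abelian category whose finite limits and colimits are computed pointwise. As pairs $(P,Q)$ take, for all objects $A,X,B$,
\[ M\mapsto\bigl(F(A)\otimes M(X),\,M(A\tr X)\bigr),\qquad
   M\mapsto\bigl(M(X)\otimes G(B),\,M(X\tl B)\bigr), \]
keeping only the relevant kind in the one-sided cases.

Every instance of (\ref{l1})--(\ref{b}) is a law. Indeed, each side is a composite of action maps, arrows $M(v)$ and components of $\alpha,\lambda,\rho$, possibly tensored with arrows that do not depend on $M$. Each of these is natural with respect to maps of premodules. So Definition \ref{modules} is a case of Definition \ref{laws}.

Each target is an evaluation $M\mapsto M(Y)$, and so preserves pointwise limits. Up to the isomorphisms $\alpha,\lambda,\rho$, each source is an evaluation followed by at most two of the functors $F(A)\otimes-$ and $-\otimes G(B)$, and so preserves finite colimits. By Lemma \ref{create}, the category of modules has finite limits and colimits, computed as in $\A$. Under the additional hypotheses the sources preserve all small colimits, and the lemma provides these too.

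The equation $Qf\circ\mu_M=\mu_N\circ Pf$ is linear in $f$, so the category of modules is additive. For a module map $g$, the canonical module map $f:{\rm coim}\,g\to{\rm im}\,g$ is the one computed in $\A$, and is therefore invertible in $\A$. Composing the equation for $f$ with $Qf^{-1}$ on the left and $Pf^{-1}$ on the right shows that $f^{-1}$ is a module map. Hence the category is abelian. $\Box$
\medskip

For example, the theorem now applies to arbitrary $F$ and $G$ with values in the modules over a commutative ring, with no flatness assumption.

\section{Kan Extensions and Derived Functors}\label{kan}

Now let $G=F$ and $\M=\C$, and put $\A=\E^{\C}$. For $N$ in $\A$, let $X^n(F,N)$ be the module of natural transformations
\[ F(X_1)\otimes\cdots\otimes F(X_n)\to N(X_1\otimes\cdots\otimes X_n), \]
with $X^0(F,N)=Hom(I,N(I))$.

We write such transformations as one does for algebras. A variable stands for a tensorand $F(X)$, juxtaposition for $\tilde F$ or an action, and $1$ for $F_0$. Associators and unit isomorphisms are suppressed. The axioms then say that juxtaposition is associative and unital. For a bimodule $M$, the cohomology $H^\bullet(F,M)$ of \cite{Y} is that of the coboundary
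\begin{align*}
\delta\psi(x_1,\dots,x_{n+1})={}&x_1\psi(x_2,\dots,x_{n+1})+\sum_{i=1}^n(-1)^i\psi(\dots,x_ix_{i+1},\dots)\\
&+(-1)^{n+1}\psi(x_1,\dots,x_n)x_{n+1}.
\end{align*}

In \cite[\S8]{Y} it is asserted, under further hypotheses, that $H^\bullet(F,M)$ is the value at $F$ of the right derived functors of $Nat[-,M]$. It is also asserted that the Kan extensions $L_n$ below form a projective resolution of $F$. Neither statement holds as written.

To see this, let $\E$ be the category of vector spaces over a field $k$, and let $\C$ have one object, with a commutative $k$-algebra $K$ of endomorphisms. Then $F$ is a $K$-algebra $\Lambda$, bimodules are $\Lambda\otimes_K\Lambda^{op}$-modules, and $X^\bullet(F,M)$ is the Hochschild complex over $K$. All the hypotheses of \cite[\S8]{Y} hold; the required natural splittings of $\tilde F$ are $x\mapsto x\otimes1$ and $x\mapsto1\otimes x$.

\begin{exa}\rm
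Let $K=k$ and $\Lambda=k[e]/(e^2)$. Then $Nat[-,F]=Hom_k(-,\Lambda)$ is exact, so its higher derived functors vanish. But the derivation $e\mapsto e$ is a nonzero class in $H^1(F,F)$.
\end{exa}

\begin{exa}\label{notext}\rm
Let $K=k[t]$, $\Lambda=k[t,e]/(e^2,te)$ and $M=\Lambda/(t,e)=k$. Since $\Lambda/K\cong k$, the normalized complex gives $\dim H^2(F,M)\le1$. On the other hand $\Lambda=\Gamma/(e-f)$, where
\[ \Gamma=\Lambda\otimes_K\Lambda=k[t,e,f]/(e^2,f^2,te,tf). \]
The annihilator of $e-f$ is $J=(t,e+f)$. Hence $Ext^2_\Gamma(\Lambda,k)=Hom_\Gamma(J,k)$, which has dimension $2$. So $H^\bullet(F,M)$ is not the ordinary $Ext$ of bimodules either.
\end{exa}

The remedy is relative homological algebra \cite[Ch.~IX]{Hom}. Call a bimodule $L$ {\em relatively projective} if $Hom(L,-)$ is exact on those short exact sequences of bimodules which split in $\A$. The relative derived functor $Ext^\bullet_{rel}(F,M)$ is the cohomology of $Hom(-,M)$ applied to a resolution of $F$ by such bimodules which is contractible in $\A$.

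The argument below is the classical bar construction \cite[Ch.~X]{Hom}. See \cite{AMS} for algebras in an abelian monoidal category, and \cite{GHS,FGS} for exact tensor functors between finite tensor categories.

\begin{thm}\label{derived}
Suppose that $\C$ is small, that $\E$ is cocomplete and abelian, and that all $F(A)\otimes-$ and $-\otimes F(A)$ are cocontinuous. Then for every $F,F$-bimodule $M$,
\[ H^\bullet(F,M)\cong Ext^\bullet_{rel}(F,M). \]
If every $X^n(F,-)$ is exact on bimodules, this is the ordinary $Ext$.
\end{thm}

\noindent{\bf proof:} For $n\ge1$ let $L_n$ be the linear left Kan extension of $F(-)\otimes\cdots\otimes F(-)$ along $\otimes^n$, so that $L_1=F$. It carries a cochain $\kappa\in X^n(F,L_n)$ such that $g\mapsto g\kappa$ is an isomorphism $Nat[L_n,N]\cong X^n(F,N)$.

Being computed by colimits, this Kan extension is preserved by tensoring with values of $F$. We may therefore define actions on $L_n$ by
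\[ a\,\kappa(x_1,\dots,x_n)=\kappa(ax_1,\dots,x_n),\qquad
   \kappa(x_1,\dots,x_n)\,b=\kappa(x_1,\dots,x_nb), \]
and test (\ref{l1})--(\ref{b}) on $\kappa$, where they follow from naturality and the axioms for $F$. For the same reason, $g:L_n\to M$ is a bimodule map exactly when $\phi=g\kappa$ is {\em equivariant}, that is, satisfies these same two equations.

Equivariant $(n+2)$-cochains $\phi$ correspond bijectively to arbitrary $n$-cochains $\psi$, by
\[ \psi(x_1,\dots,x_n)=\phi(1,x_1,\dots,x_n,1),\qquad
   \phi(a,x_1,\dots,x_n,b)=a\,\psi(x_1,\dots,x_n)\,b. \]
Thus $Hom(L_{n+2},M)\cong X^n(F,M)$, naturally in $M$. The right side is an additive functor of the underlying object of $\A$, so $L_{n+2}$ is relatively projective. It is projective if $X^n(F,-)$ is exact on bimodules.

For any $N$ in $\A$ and $\phi\in X^n(F,N)$, $n\geq1$, put
\begin{align*}
d\phi(x_1,\dots,x_{n+1})&=\sum_{i=1}^n(-1)^{i-1}\phi(\dots,x_ix_{i+1},\dots),\\
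h\phi(x_1,\dots,x_{n-1})&=\phi(1,x_1,\dots,x_{n-1}),
\end{align*}
except that $h=0$ when $n=1$. Associativity gives $d^2=0$, and the unit axiom gives $hd+dh=1$. Both operators are natural in $N$. By Yoneda's lemma they define a complex
\[ \cdots\to L_3\to L_2\to F\to0 \]
together with a contraction of it in $\A$. Its differentials are bimodule maps because $d$ preserves equivariance. Finally, for equivariant $\phi$ we have $d\phi(1,x_1,\dots,x_{n+1},1)=\delta\psi(x_1,\dots,x_{n+1})$, term by term. Hence $Hom(L_{\bullet+2},M)$ is the complex $X^\bullet(F,M)$. $\Box$
\medskip

Smallness was used only to obtain Kan extensions that are preserved by tensoring with values of $F$. The theorem holds for large $\C$ whenever these exist. In Example \ref{notext} the $L_n$ with $n\ge2$ cannot all be projective, since $H^2$ and $Ext^2$ differ there.

\section{Conclusions}

Modules over a lax monoidal functor form an abelian category because their actions and axioms have right exact sources and left exact targets. The coherence conditions on $F$, $G$ and $\M$ play no part in this. The proof of Theorem \ref{abelian} therefore applies unchanged to modules over semigroupal functors, and to modules subject to any further laws of the same shape. Associativity and units are needed only later, to construct the resolution of Theorem \ref{derived}.

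\end{document}
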